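\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amssymb,wasysym}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\kk{\Bbbk}
\newcommand\fa{{\mathfrak a}}
\newcommand\fc{{\mathfrak c}}
\newcommand\mm{{\mathfrak m}}
\newcommand\pp{{\mathfrak p}}
\newcommand\qq{{\mathfrak q}}
\newcommand\bDelta{{\Delta^c}}
\newcommand\Memb{M_{\rm emb}}
\newcommand\minus{\smallsetminus}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\rank}{rank}
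\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Irr}{Irr}
\def\endrk{\hfill$\hexagon$}

\begin{document}

\title{Minimal decompositions of binomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any binomial ideal over any field, we give a rank criterion for the
associated primes and an explicit, canonical, minimal primary
decomposition. Over an algebraically closed field the components are
binomial, and we determine exactly which lattice ideals occur in binomial
primary components. We also decompose every binomial ideal into the least
possible number of unmixed cellular binomial ideals.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

An ideal in a polynomial ring is \emph{binomial} if it has generators with
no more than two terms each. Monomial ideals and toric ideals are the basic
examples. The primary components of binomial ideals control the
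connectivity of lattice walks~\cite{DES} and the solutions of
hypergeometric systems~\cite{DMM2}, and for such purposes one needs
formulas for them.

Eisenbud and Sturmfels~\cite{ES} proved that, over an algebraically closed
field, a binomial ideal has a minimal primary decomposition into binomial
ideals. Their components involve a sufficiently large exponent and the
removal of embedded primes. In characteristic zero, Dickenstein, Matusevich
and Miller~\cite{DMM} described the components at a given associated prime
by means of lattice points, and Ojeda~\cite{O} singled out a canonical
minimal decomposition by minimizing indices of nilpotency. Both works use
that, in characteristic zero, a primary binomial ideal contains the lattice
ideal of its radical. This fails in positive characteristic, where the
description of the components was posed as a problem
in~\cite[Remark~3.5]{DMM} and~\cite[Section~3]{M}.

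Two explicit constructions are available in all characteristics. The
mesoprimary decomposition of Kahle and Miller~\cite{KM} refines to a
canonical primary decomposition of any binomial ideal. Eser and
Matusevich~\cite[Theorems~2.10 and~2.11]{EM}, extending work of
Kahle~\cite{K}, gave formulas for the minimal primary components, an
unmixed decomposition, and a primary decomposition of a \emph{cellular}
binomial ideal. Neither primary decomposition is minimal in general. Both
may contain several components with the same radical, and the first may
involve primes that are not associated. Intersecting the components that
share a radical does not repair this, since binomiality can be lost
(Example~\ref{ex:merge}).

Our aim is to remove both the cellularity hypothesis and the redundancy
from the theorems of Eser and Matusevich. The main tool is a matrix $T_P$,
attached to a binomial ideal $I$ and a prime $P$, that records how the
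variables move classes of monomials modulo $I$. An entry is erased when the
move enlarges a lattice by an index divisible by the characteristic.

Theorem~\ref{thm:main} says that $P$ is associated to $I$ exactly when
$T_P$ has a nonzero kernel, and reads a $P$-primary component off the
support of that kernel. The result is a canonical minimal primary
decomposition of every binomial ideal over every field. It is binomial when
the field is algebraically closed.

Theorem~\ref{thm:optimal} determines which monomials, and which polynomials
in the variables outside $P$, can lie in a $P$-primary component. In
particular it lists all lattice ideals that occur in binomial $P$-primary
components. There is a largest one, and our component contains it. This
settles the question, raised after Theorem~2.11 in~\cite{EM}, of which
lattice ideal replaces that of $P$ in positive characteristic. It also
gives the exact range of Frobenius exponents for
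which~\cite[Theorem~7.1$'$]{ES} holds.

Theorem~\ref{thm:unmixed} writes any binomial ideal, canonically and over
any field, as an intersection of as few unmixed cellular binomial ideals as
possible. The same method identifies the unavoidable part of every
decomposition into mesoprimary ideals, and selects irredundant irreducible
decompositions of the kind constructed by Kahle, Miller and
O'Neill~\cite{KMO}.

\subsection*{Outline}
Section~\ref{sec:preliminaries} contains background, the definition of
$T_P$, and the statements of the three theorems above. In
Section~\ref{sec:socles} we compute the socle of a binomial quotient at a
prime. This computation is applied to primary components in
Section~\ref{sec:primary}, and to the other decompositions in
Section~\ref{sec:unmixed}. In Section~\ref{sec:computation} we reduce $T_P$
to an explicit finite matrix.

\section{Preliminaries}
\label{sec:preliminaries}

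Throughout, $\kk$ is a field of characteristic $p\geq 0$, and $I$ is a
proper binomial ideal of $S=\kk[x_1,\dots,x_n]$. When $p=0$, the condition
$p\nmid N$ holds for every positive integer $N$, and ``a power of $p$''
means~$1$.

Let $\Delta\subseteq\{1,\dots,n\}$, with complement $\bDelta$. We write
$\NN^\Delta$ and $\ZZ^\Delta$ for the vectors supported on $\Delta$, and
set
\[
x_\Delta=\prod_{i\in\Delta}x_i,\qquad
\mm_\Delta=\<x_i\mid i\in\bDelta\>,\qquad
S_\Delta=S[x_\Delta^{-1}]=\kk[\ZZ^\Delta][x_i\mid i\in\bDelta].
\]
The extension of an ideal $J\subseteq S$ to $S_\Delta$ is $J_\Delta$. For
an ideal $\fa\subseteq\kk[\ZZ^\Delta]$, we let $\fa_+$ be the ideal of $S$
generated by $\fa\cap\kk[\NN^\Delta]$. A proper ideal $J$ is
\emph{$\Delta$-cellular} if it contains a power of $\mm_\Delta$ and
$(J:x_\Delta^\infty)=J$. It is \emph{unmixed} if its associated primes all
have the same codimension. A \emph{$P$-primary component} of $I$ is a
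$P$-primary ideal that occurs in some minimal primary decomposition of $I$.

A \emph{partial character} on $\ZZ^\Delta$ is a homomorphism $\rho$ from a
sublattice $L_\rho\subseteq\ZZ^\Delta$ to $\kk^*$. Its \emph{lattice ideal}
is
\[
I(\rho)=\<x^a-\rho(a)\mid a\in L_\rho\>\subseteq\kk[\ZZ^\Delta].
\]
As in~\cite{ES}, and unlike in~\cite{EM}, this is an ideal of the Laurent
polynomial ring. The monomials indexed by coset representatives for
$\ZZ^\Delta/L_\rho$ form a basis of $\kk[\ZZ^\Delta]/I(\rho)$. For a
lattice $L$, let $\Sat(L)$ consist of the $a\in\ZZ^\Delta$ with $Na\in L$
for some $N>0$. Define $\Sat'_p(L)$ in the same way, requiring also that
$p\nmid N$.

\begin{theorem}[{\cite[Theorem~2.1, Corollaries~1.7, 2.2 and~2.5]{ES}}]
\label{thm:ES}
\leavevmode
\begin{enumerate}
\item The proper ideals of $\kk[\ZZ^\Delta]$ generated by binomials are the
lattice ideals, and $I(\rho)\subseteq I(\tau)$ if and only if $\tau$
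extends $\rho$. The ideal $I(\rho)$ is generated by a regular sequence of
length $\rank(L_\rho)$.
\item The ideal $I(\rho)_+$ is binomial, and so is $(J:x_\Delta^\infty)$
for every binomial ideal $J\subseteq S$.
\item If $\kk$ is algebraically closed, the minimal primes of $I(\rho)$ are
the ideals $I(\chi)$, where $\chi$ extends $\rho$ to $\Sat(L_\rho)$. The
$I(\chi)$-primary component is $I(\chi|_{\Sat'_p(L_\rho)})$. \qed
\end{enumerate}
\end{theorem}

We need a few properties of lattice ideals over an arbitrary field.

\begin{lemma}
\label{lemma:lattice}
The ideal $I(\rho)$ is unmixed of codimension $\rank(L_\rho)$, and its
primary components are pairwise comaximal. Let $\qq$ be one of them, with
radical $\pp$, and let $\tau$ be a partial character with
$I(\tau)\subseteq\pp$.
\begin{enumerate}
\item The Artinian local ring $(\kk[\ZZ^\Delta]/\qq)_\pp$ is Gorenstein.
\item The ideal $\qq+I(\tau)$ is $\pp$-primary.
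\item If $\pp$ is minimal over $I(\tau)$, then $\rho$ and $\tau$ agree on
$L_\rho\cap L_\tau$, which has finite index in both $L_\rho$ and $L_\tau$.
\item If $\tau$ extends $\rho$, then $N=|L_\tau/L_\rho|$ is finite, and
$I(\tau)\subseteq\qq$ if and only if $p\nmid N$.
\end{enumerate}
\end{lemma}

\begin{proof}
A splitting $\ZZ^\Delta=\Sat(L_\rho)\oplus\ZZ^d$ presents
$F=\kk[\ZZ^\Delta]/I(\rho)$ as a Laurent polynomial ring in $d$ variables
over a finite dimensional $\kk$-algebra. That algebra is a product of
Artinian local rings, which proves the first sentence. The ring in (1) is
$F_\pp$, a complete intersection by Theorem~\ref{thm:ES}.

The ideal $I(\rho)+I(\tau)$ is a lattice ideal lying between $I(\rho)$ and
$\pp$, so it is unmixed of codimension $\rank(L_\rho)$. The quotient by
$\qq+I(\tau)$ is a direct factor of the quotient by $I(\rho)+I(\tau)$.
Hence $\qq+I(\tau)$ is unmixed with radical $\pp$, and (2) holds. We also
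see that $\rho$ and $\tau$ have a common extension to a lattice of rank
$\rank(L_\rho)$. This gives (3) and the finiteness of $N$.

To finish (4), set $t_a=\tau(a)^{-1}x^a$ for $a\in L_\tau$, so that
$t_a\equiv1$ modulo $\pp$. The product $(t_a-1)(1+t_a+\dots+t_a^{N-1})$
lies in $I(\rho)$. If $p\nmid N$, the second factor is outside $\pp$, and
so $t_a-1\in\qq$. If $p\mid N$, choose $a\in L_\tau\minus L_\rho$ with
$pa\in L_\rho$. The monomial basis shows that $F$ is free over the subring
generated by $t_a$, which is isomorphic to $\kk[t]/\<(t-1)^p\>$. The
annihilator of $t_a-1$ in $F$ is therefore generated by
$(t_a-1)^{p-1}\in\pp$. Thus $t_a-1$ is nonzero in $F_\pp$, that is,
$t_a-1\notin\qq$.
\end{proof}

\begin{definition}
\label{def:class}
Fix $\Delta$ and put $R=S_\Delta/I_\Delta$. Among the $u\in\NN^\bDelta$
with $x^u\neq0$ in $R$, declare $u$ and $v$ equivalent if $x^u=\gamma x^v$
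in $R$ for some \emph{term} $\gamma=\lambda x^a$, where $\lambda\in\kk^*$
and $a\in\ZZ^\Delta$. The equivalence classes are the
\emph{$\Delta$-classes} of $I$, or simply the \emph{classes}. We choose a
member $u_C$ of each class $C$. \endrk
\end{definition}

The next lemma is a form of the grading by a congruence that
underlies~\cite{DMM} and~\cite{KM}.

\begin{lemma}
\label{lemma:splitting}
For each class $C$, the annihilator of $x^{u_C}\in R$ in $\kk[\ZZ^\Delta]$
is a lattice ideal $I(\rho_C)$. As a $\kk[\ZZ^\Delta]$-module,
\begin{equation}
\label{eqn:splitting}
R=\bigoplus_C\big(\kk[\ZZ^\Delta]/I(\rho_C)\big)\,x^{u_C}.
\end{equation}
\end{lemma}

\begin{proof}
Fix finitely many binomial generators of $I$. Up to a term, each has the
form $x^u$ or $x^u-\gamma x^v$, with $u,v\in\NN^\bDelta$ possibly equal and
$\gamma$ a term. Their multiples by the $x^a$, for $a\in\NN^\bDelta$, span
$I_\Delta$ over $\kk[\ZZ^\Delta]$. Form a graph $\Gamma$ on $\NN^\bDelta$
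as follows. A multiple of the first kind marks the vertex $u+a$, and a
multiple of the second kind gives an edge from $u+a$ to $v+a$ with label
$\gamma$. Each multiple is supported on one connected component of
$\Gamma$, so $R$ is a direct sum over the components.

Using a spanning tree to eliminate all vertices but one, we find that the
summand of a component is cyclic, and that its monomials differ by terms.
The summand is zero if a vertex is marked. Otherwise its annihilator is
generated by the binomials $\gamma-1$, where $\gamma$ is the product of the
labels along a closed walk, a label being inverted when its edge is
traversed backwards. Now apply Theorem~\ref{thm:ES}(1). The classes are the
components whose summand is nonzero.
\end{proof}

We write $L_C$ for the lattice of $\rho_C$, and $(L_0,\rho_0)$ for the
partial character of the class of~$0$. Thus
$I_\Delta\cap\kk[\ZZ^\Delta]=I(\rho_0)$ when $R\neq0$. We write
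$C\preceq C'$ if $u+a\in C'$ for some $u\in C$ and $a\in\NN^\bDelta$. In
this case $C+a\subseteq C'$, and $\rho_{C'}$ extends $\rho_C$.

Any prime $P\subseteq S$ has the form $P=\pp_++\mm_\Delta$, where
$\Delta=\Delta(P)=\{i\mid x_i\notin P\}$ and $\pp$ is a prime of
$\kk[\ZZ^\Delta]$. Whenever a prime $P$ is given, $\Delta$ and $\pp$ have
this meaning, and $\kappa$ is the common residue field of $P$ and $\pp$.

\begin{definition}
\label{def:matrix}
Let $\Omega_P$ be the set of classes $C$ such that $\pp$ is a minimal prime
of $I(\rho_C)$. For $C\in\Omega_P$, let $\qq_C$ be the $\pp$-primary
component of $I(\rho_C)$. The matrix $T_P$ has columns indexed by
$\Omega_P$ and rows indexed by $\bDelta\times\Omega_P$. Its entry in row
$(i,C')$ and column $C$ is the image of $\gamma$ in $\kappa$ if
\[
x_ix^{u_C}=\gamma x^{u_{C'}}\ \text{ in $R$ for a term $\gamma$,}
\qquad\text{and}\qquad p\nmid|L_{C'}/L_C|.
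\]
All other entries are zero. The space $\ker T_P$ consists of the finitely
supported vectors $c=(c_C)$ over $\kappa$ with $T_Pc=0$. A
\emph{$P$-witness} is a finite class $C\in\Omega_P$ such that $c_C\neq0$
for some $c\in\ker T_P$. The set of $P$-witnesses is $W_P$. \endrk
\end{definition}

The entries are well defined because $\gamma$ is determined modulo
$I(\rho_{C'})\subseteq\pp$. Changing the members $u_C$ only rescales rows
and columns, so $W_P$ depends on $I$ and $P$ alone.

\begin{example}
\label{ex:first}
Let $I=\<s^N-1,\,y(s-1)\>\subseteq\kk[s,y]$ and $P=\<s-1,y\>$. Each power
$y^j$ forms a class in $\Omega_P$, with lattice $N\ZZ$ for $j=0$ and $\ZZ$
for $j>0$. The column of $y^j$ has a single nonzero entry, in the row of
$y^{j+1}$, except that the column of $1$ vanishes when $p\mid N$. So $W_P$
consists of the class of $1$ if $p\mid N$, and is empty otherwise. \endrk
\end{example}

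Let $W$ be a nonempty finite set of finite $\Delta$-classes. Denote by
$\rho(W)$ the largest common restriction of the partial characters $\rho_C$
for $C\in W$. For an ideal $\fa\subseteq\kk[\ZZ^\Delta]$, put
\begin{align*}
M(W)&=\<x^v\mid v\in\NN^\bDelta,\ x^v\text{ divides no }x^u
\text{ with }u\in C\in W\>,\\
Q(\fa,W)&=\big((I+\fa_+):x_\Delta^\infty\big)+M(W).
\end{align*}

\begin{remark}
For a single class $C$, the ideal $Q(I(\rho_C),\{C\})$ is the coprincipal
construction of Kahle and Miller~\cite[Section~12]{KM}. The idea of
selecting monomials from socle elements is also theirs. Their essential
witnesses come from polynomials annihilated by $\mm_\Delta$ (see
also~\cite[Section~3]{MO}). Our $P$-witnesses come from the elements
annihilated by all of $P$, as Theorem~\ref{thm:socle} will show. They
therefore distinguish between the minimal primes of one lattice ideal.
\endrk
\end{remark}

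Here are the main theorems.

\begin{theorem}
\label{thm:main}
Let $I$ be a proper binomial ideal over any field.
\begin{enumerate}
\item For every prime $P$, the set $W_P$ is finite, and
\[
P\in\Ass(S/I)\iff\ker T_P\neq0\iff W_P\neq\varnothing.
\]
\item If $P\in\Ass(S/I)$, then $\pp$ is a minimal prime of $I(\rho(W_P))$.
Let $\qq_P$ be the corresponding primary component. Then
$Q_P=Q(\qq_P,W_P)$ is $P$-primary, and
\[
I=\bigcap_{P\in\Ass(S/I)}
\Big[\big((I+(\qq_P)_+):x_{\Delta(P)}^\infty\big)+M(W_P)\Big]
\]
is a minimal primary decomposition.
\item If $\kk$ is algebraically closed, each $Q_P$ is binomial. In this
case $\pp=I(\chi)$ for a partial character $\chi$, and
\[
\qq_P=I(\chi|_{\Lambda_P}),\qquad\text{where}\qquad
\Lambda_P=\bigcap_{C\in W_P}\Sat'_p(L_C).
\]
\end{enumerate}
\end{theorem}

Embedded components are not unique. The second theorem measures the freedom
in choosing them, and shows that $\Lambda_P$ cannot be enlarged.

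\begin{theorem}
\label{thm:optimal}
Let $P\in\Ass(S/I)$.
\begin{enumerate}
\item Let $\fa\subseteq\kk[\ZZ^\Delta]$ be an ideal, and let
$M\subseteq S$ be generated by monomials in $\kk[\NN^\bDelta]$. Some
$P$-primary component of $I$ contains $\fa_++M$ if and only if
\begin{enumerate}
\item $\fa\subseteq\qq_C$ for all $C\in W_P$, and
\item every nonzero vector in $\ker T_P$ has a nonzero coordinate at a
finite class none of whose monomials lies in $M$.
\end{enumerate}
\item Let $\kk$ be algebraically closed and $\pp=I(\chi)$. As $Q$ ranges
over the binomial $P$-primary components of $I$, the ideal
$Q_\Delta\cap\kk[\ZZ^\Delta]$ ranges over exactly those $I(\chi|_\Lambda)$
for which $L_0\subseteq\Lambda\subseteq\Lambda_P$ and
$|\Lambda_P/\Lambda|$ is a power of $p$.
\end{enumerate}
\end{theorem}

Call two partial characters on $\ZZ^\Delta$ \emph{commensurable} if they
agree on a lattice that has finite index in both of their domains. This is
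an equivalence relation. Given $P\in\Ass(S/I)$, the partial characters
whose lattice ideal has $\pp$ as a minimal prime lie in one
commensurability class, by Lemma~\ref{lemma:lattice}(3). That class,
together with $\Delta(P)$, is the \emph{type} of $P$.

\begin{theorem}
\label{thm:unmixed}
For each type $t$ of an associated prime of $I$, let $W_t$ be the union of
the sets $W_P$ over the associated primes of type $t$. Then
$U_t=Q(I(\rho(W_t)),W_t)$ is an unmixed cellular binomial ideal, and
\[
I=\bigcap_tU_t.
\]
No expression of $I$ as an intersection of unmixed cellular binomial ideals
has fewer terms.
\end{theorem}

For cellular $I$, an unmixed decomposition was given
in~\cite[Corollary~8.2]{ES} when $p=0$. In all characteristics, one is
produced by an algorithm of Ojeda and Piedra~\cite{OS}, and another by the
formula in~\cite[Theorem~2.11]{EM}. The algorithm involves choices, and the
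formula can be redundant~\cite[Example~5.3]{EM}.

\section{Socles and witnesses}
\label{sec:socles}

Fix a prime $P$. Let $A=\kk[\ZZ^\Delta]_\pp$ and
$R_A=A\otimes_{\kk[\ZZ^\Delta]}R$, so that
\begin{equation}
\label{eqn:localSplitting}
R_A=\bigoplus_C\big(A/I(\rho_C)A\big)\,x^{u_C}.
\end{equation}
The ring $(S/I)_P$ is a localization of $R_A$. In this section we compute
its socle $\soc_P(I)$, the set of elements annihilated by $P$, and follow
that socle into the quotients by the ideals $Q(\fa,W)$. We start with an
observation from~\cite[Section~2]{DMM}.

\begin{lemma}
\label{lemma:infinite}
A class is infinite if and only if it contains $u$ and $u+a$ for some $u$
and some nonzero $a\in\NN^\bDelta$. The monomials of an infinite class
vanish in $(S/I)_P$.
\end{lemma}

\begin{proof}
An infinite class contains such a pair by Dickson's lemma. Conversely, if
$u,u+a\in C$, then $C+a\subseteq C$, so $C$ is infinite. In this case
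$(1-\gamma x^a)x^u=0$ in $R$ for a term $\gamma$, and $1-\gamma x^a$ is a
unit in $S_P$.
\end{proof}

For $C\in\Omega_P$, Lemma~\ref{lemma:lattice}(1) allows us to choose
$\sigma_C\in A$ generating the socle of $A/\qq_CA$. We make this choice
depend only on the ideal $\qq_C$. Since the socle is simple,
\begin{equation}
\label{eqn:gorenstein}
\text{every ideal of $A$ that properly contains $\qq_CA$ contains
$\sigma_C$.}
\end{equation}

\begin{theorem}
\label{thm:socle}
The map $s(c)=\sum_{C\in\Omega_P}c_C\,\sigma_C\,x^{u_C}$ is an isomorphism
from $\ker T_P$ onto $\soc_P(I)$.
\end{theorem}

\begin{proof}
The prime $P$ generates a maximal ideal of $A[x_i\mid i\in\bDelta]$, with
residue field $\kappa$. So $(0:_{R_A}P)$ is a $\kappa$-vector space and is
unchanged by localization at $P$. Annihilators of finitely generated ideals
commute with localization, and hence $(0:_{R_A}P)=\soc_P(I)$.

Lattice ideals have no embedded primes. The summand of $C$
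in~\eqref{eqn:localSplitting} therefore has a nonzero element annihilated
by $\pp$ exactly when $C\in\Omega_P$. It follows that the elements
$\sigma_Cx^{u_C}$, for $C\in\Omega_P$, form a $\kappa$-basis of
$(0:_{R_A}\pp)$.

We compute the action of $x_i$ on this basis, for $i\in\bDelta$. If
$x_ix^{u_C}=0$, then $x_i\sigma_Cx^{u_C}=0$. Otherwise
$x_ix^{u_C}=\gamma x^{u_{C'}}$ for a class $C'$ and a term $\gamma$, and
$I(\rho_{C'})A\supseteq\qq_CA$. By Lemma~\ref{lemma:lattice}(4), equality
holds if and only if $C'\in\Omega_P$ and $p\nmid|L_{C'}/L_C|$. When it
holds, $\qq_{C'}=\qq_C$, and so
$x_i\sigma_Cx^{u_C}=\gamma\sigma_{C'}x^{u_{C'}}$. When it fails,
$\sigma_C\in I(\rho_{C'})A$ by~\eqref{eqn:gorenstein}, and so
$x_i\sigma_Cx^{u_C}=0$. Consequently, for every finitely supported $c$,
\[
x_i\,s(c)=\sum_{C'\in\Omega_P}(T_Pc)_{(i,C')}\,\sigma_{C'}\,x^{u_{C'}}.
\]
Thus $\mm_\Delta$ annihilates $s(c)$ if and only if $T_Pc=0$.
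\end{proof}

\begin{corollary}
\label{coro:witnesses}
\leavevmode
\begin{enumerate}
\item The set $W_P$ is finite, and the projection
$\ker T_P\to\kappa^{W_P}$ is injective.
\item For each $C\in W_P$, some nonzero vector in $\ker T_P$ is supported
on classes $C'$ with $\qq_{C'}=\qq_C$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:socle}, $\ker T_P$ is finite dimensional. Its vectors
have finite support, so $W_P$ is finite. If $c\in\ker T_P$ vanishes on
$W_P$, then it is supported on infinite classes. Lemma~\ref{lemma:infinite}
gives $s(c)=0$ in $(S/I)_P$, whence $c=0$.

The proof of Theorem~\ref{thm:socle} shows that the entry in row $(i,C')$
and column $C$ vanishes unless $\qq_{C'}=\qq_C$. So $T_P$ is block
diagonal, with one block for each value of $\qq_C$, and (2) follows.
\end{proof}

The following criterion is standard. Its first assertion appears
in~\cite[Section~5]{KMO}, and its last is Yao's compatibility
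property~\cite{Y}.

\begin{lemma}
\label{lemma:criterion}
Ideals $J_1,\dots,J_r$ containing $I$ have intersection $I$ if and only if
the map $\soc_P(I)\to\bigoplus_j(S/J_j)_P$ is injective for all
$P\in\Ass(S/I)$. For $P\in\Ass(S/I)$, a $P$-primary ideal $Q\supseteq I$ is
a $P$-primary component of $I$ if and only if $\soc_P(I)\to(S/Q)_P$ is
injective. Any choice of one component for each associated prime is a
minimal primary decomposition of $I$.
\end{lemma}

\begin{proof}
Let $N=(\bigcap_jJ_j)/I$. The kernel of the first map is the socle of
$N_P$. If $N\neq0$, this socle is nonzero for any
$P\in\Ass(N)\subseteq\Ass(S/I)$. This proves the first assertion. If $Q'$
is primary to a prime other than $P$, then $(S/Q')_P$ has zero socle, so
$\soc_P(I)$ maps to zero in it. Hence, for a family consisting of one
$P$-primary ideal for each $P\in\Ass(S/I)$, the criterion splits into one
condition on each member. The remaining assertions follow.
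\end{proof}

We write $C\preceq W$ if $C\preceq C'$ for some $C'\in W$.

\begin{proposition}
\label{propo:quotient}
Let $W$ be a nonempty finite set of finite $\Delta$-classes, let
$\fa\subseteq\kk[\ZZ^\Delta]$ be an ideal, and put $Q=Q(\fa,W)$.
\begin{enumerate}
\item The ideal $Q$ contains a power of $\mm_\Delta$, satisfies
$(Q:x_\Delta^\infty)=Q$, and
\begin{equation}
\label{eqn:quotient}
S_\Delta/Q_\Delta=\bigoplus_{C\preceq W}
\big(\kk[\ZZ^\Delta]/(I(\rho_C)+\fa)\big)\,x^{u_C}.
\end{equation}
The ring $(S/Q)_P$ is obtained from~\eqref{eqn:quotient} by tensoring
with $A$.
\item Each associated prime of $Q$ equals $\pp'_++\mm_\Delta$, where $\pp'$
is associated to $I(\rho_C)+\fa$ for some $C\preceq W$.
\item If $W\subseteq\Omega_P$ and $\fa$ is the $\pp$-primary component of a
lattice ideal, then $Q$ is $P$-primary.
\item Let $c\in\ker T_P$. If $c_C\neq0$ and $\fa\subseteq\qq_C$ for some
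$C\in W\cap\Omega_P$, then $s(c)$ is nonzero in $(S/Q)_P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Only finitely many monomials of $\kk[\NN^\bDelta]$ lie outside $M(W)$, and
they are exactly the monomials of the classes $C\preceq W$. So $M(W)$
contains a power of $\mm_\Delta$, and $M(W)R$ is the sum of the other
summands of~\eqref{eqn:splitting}. The right side of~\eqref{eqn:quotient}
is therefore $R/(\fa R+M(W)R)$.

Clearly $Q$ maps to zero in this ring. Conversely, let $f\in S$ map to
zero, and let $f'$ be the sum of the terms of $f$ outside $M(W)$. The image
of $f'$ in $R$ lies in $\fa R+M(W)R$, and also in the sum of the summands
with $C\preceq W$. Projecting onto that sum shows that it lies in $\fa R$.
Thus $f'\in((I+\fa_+):x_\Delta^\infty)$, and $f\in Q$. This
proves~\eqref{eqn:quotient} and $(Q:x_\Delta^\infty)=Q$. Since $\mm_\Delta$
is nilpotent in~\eqref{eqn:quotient}, every element of $S\minus P$ becomes
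a unit after tensoring with $A$. This completes (1).

An associated prime of $Q$ contains $\mm_\Delta$ but not $x_\Delta$, so it
has the form $\pp'_++\mm_\Delta$. Then $\pp'$ is the annihilator in
$\kk[\ZZ^\Delta]$ of an element of~\eqref{eqn:quotient}, and hence is
associated to a summand. This is (2). In (3), we have
$I(\rho_C)\subseteq\pp$ for all $C\preceq W$, so each $I(\rho_C)+\fa$ is
$\pp$-primary by Lemma~\ref{lemma:lattice}(2). Thus $Q$ is proper, and (2)
applies. In (4), the summand of $C$ in $(S/Q)_P$ is $A/\qq_CA$, and the
coordinate of $s(c)$ there is $c_C\sigma_C\neq0$.
\end{proof}

\section{The primary components of a binomial ideal}
\label{sec:primary}

We prove the first two main theorems, and then specialize them to Frobenius
powers, cellular ideals and minimal primes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A prime $P$ is associated to $I$ if and only if $\soc_P(I)\neq0$, so (1)
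follows from Theorem~\ref{thm:socle} and Corollary~\ref{coro:witnesses}(1).

Let $P$ be associated. By Lemma~\ref{lemma:lattice}(3), the lattice of
$\rho(W_P)$ is $\bigcap_{C\in W_P}L_C$, and it has finite index in each of
these finitely many $L_C$. So $I(\rho(W_P))\subseteq\pp$ has the same
codimension as $\pp$, and $\qq_P$ is defined. For $C\in W_P$, the inclusion
$I(\rho(W_P))\subseteq I(\rho_C)$ gives $\qq_P\subseteq\qq_C$. By
Proposition~\ref{propo:quotient}(3), $Q_P$ is $P$-primary. By
Corollary~\ref{coro:witnesses}(1) and Proposition~\ref{propo:quotient}(4),
$\soc_P(I)$ injects into $(S/Q_P)_P$. Now (2) follows from
Lemma~\ref{lemma:criterion}.

Part (3) follows from Theorem~\ref{thm:ES}, because $\Sat'_p$ commutes with
finite intersections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $Q$ be a $P$-primary component containing $\fa_++M$. By
Lemma~\ref{lemma:criterion}, $s(c)$ is nonzero in $(S/Q)_P$ for every
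nonzero $c\in\ker T_P$. The monomials of an infinite class vanish in
$(S/Q)_P$, and so do those of a class having a monomial in $M$. Hence (b)
holds.

Suppose that $\fa\not\subseteq\qq_C$ for some $C\in W_P$. Then
$\sigma_C\in\fa A+\qq_CA$ by~\eqref{eqn:gorenstein}. Take $c\neq0$ as in
Corollary~\ref{coro:witnesses}(2). We have $s(c)=\sigma_Cf$, where $f$ is
an $A$-linear combination of monomials annihilated by $\qq_C$ in $R_A$.
Therefore $s(c)\in\fa R_A$, so $s(c)$ vanishes in $(S/Q)_P$. This
contradiction proves (a).

Conversely, assume (a) and (b). Let $\qq=\bigcap_{C\in W_P}\qq_C$, and let
$W$ consist of the $P$-witnesses having no monomial in $M$. Then
$\fa\subseteq\qq$, $W\neq\varnothing$ and $M\subseteq M(W)$. By (b) and
Proposition~\ref{propo:quotient}(4), $\soc_P(I)$ injects into
$(S/Q(\qq,W))_P$. This ring is thus nonzero, and it is Artinian because
$\qq$ has radical $\pp$. The kernel of $S\to(S/Q(\qq,W))_P$ is $P$-primary
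and contains $\fa_++M$. It is a component of $I$ by
Lemma~\ref{lemma:criterion}. This proves (1).

For (2), Theorem~\ref{thm:ES} shows that the $\pp$-primary lattice ideals
are the $I(\chi|_\Lambda)$ with $|L_\chi/\Lambda|$ a power of $p$. Let $Q$
be a binomial $P$-primary component. Then $Q_\Delta\cap\kk[\ZZ^\Delta]$ is
$\pp$-primary, and it is a lattice ideal by Lemma~\ref{lemma:splitting}
applied to $Q$. Write it as $I(\chi|_\Lambda)$. It contains $I(\rho_0)$,
and by (1) it lies in $\qq_C=I(\chi|_{\Sat'_p(L_C)})$ for all $C\in W_P$.
Hence $L_0\subseteq\Lambda\subseteq\Lambda_P$, and $|\Lambda_P/\Lambda|$ is
a power of $p$.

Conversely, given such a lattice $\Lambda$, the ideal
$\qq=I(\chi|_\Lambda)$ is $\pp$-primary and contained in $\qq_P$. As in the
proof of Theorem~\ref{thm:main}, $Q=Q(\qq,W_P)$ is a binomial $P$-primary
component. By~\eqref{eqn:quotient},
$Q_\Delta\cap\kk[\ZZ^\Delta]=I(\rho_0)+\qq$. This equals $\qq$, since
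$\rho_0=\chi|_{L_0}$ and $L_0\subseteq\Lambda$.
\end{proof}

When $p>0$, the components in~\cite[Theorem~7.1$'$]{ES} are the $P$-primary
components of $I+P^{[q]}$, where $P^{[q]}=\<f^q\mid f\in P\>$ and $q$ is a
large power of $p$. We can now say how large.

\begin{corollary}
\label{coro:frobenius}
Let $\kk$ be algebraically closed with $p>0$, let $q$ be a power of $p$,
and let $P\in\Ass(S/I)$ with $\pp=I(\chi)$. The $P$-primary component of
$I+P^{[q]}$ is a $P$-primary component of $I$ if and only if
$qL_\chi\subseteq\Lambda_P$ and every nonzero vector in $\ker T_P$ has a
nonzero coordinate at a class contained in $\{0,\dots,q-1\}^\bDelta$.
\end{corollary}

\begin{proof}
The ideal in question is the smallest $P$-primary ideal containing
$I+P^{[q]}$. By Lemma~\ref{lemma:criterion}, it is a component of $I$ if
and only if some $P$-primary component contains $P^{[q]}$. Apply
Theorem~\ref{thm:optimal}(1) with $\fa=I(\chi|_{qL_\chi})$ and
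$M=\<x_i^q\mid i\in\bDelta\>$, which together generate $(P^{[q]})_\Delta$.
\end{proof}

In the setting of~\cite{EM}, no linear algebra is needed, and the monomials
of $Q_P$ are optimal as well.

\begin{corollary}
\label{coro:cellular}
Let $I$ be $\Delta$-cellular and let $\Delta(P)=\Delta$. Then $P$ is
associated to $I$ if and only if $\Omega_P\neq\varnothing$. In this case,
replacing $W_P$ by $\Omega_P$ changes neither $\qq_P$ nor $M(W_P)$, and
$Q_P$ contains every monomial that lies in some $P$-primary component of
$I$.
\end{corollary}

\begin{proof}
There are finitely many classes, all finite. Given $C\in\Omega_P$, choose
$a\in\NN^\bDelta$ of largest degree such that $u_C+a$ lies in a class
$C'\in\Omega_P$ with $p\nmid|L_{C'}/L_C|$. The column of $C'$ in $T_P$ is
zero, so $C'\in W_P$. This proves the first assertion, and shows that
$M(W_P)=M(\Omega_P)$. It also shows that $p$ does not divide the index of
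$\bigcap_{\Omega_P}L_C$ in $\bigcap_{W_P}L_C$, so $\qq_P$ is unchanged by
Lemma~\ref{lemma:lattice}(4).

Finally, apply condition (b) of Theorem~\ref{thm:optimal}(1) to the unit
vector at $C'$. It shows that no $P$-primary component contains a monomial
of $C'$, and hence none contains a divisor of a monomial of $C$. As
$x_\Delta\notin P$, all monomials of a $P$-primary component lie in
$M(\Omega_P)$.
\end{proof}

The first assertion of the corollary is known
\cite[Theorem~8.1]{ES}, \cite[Section~15]{KM}. The last one needs
cellularity: both $\<x^2,y\>$ and $\<x,y^2\>$ are components of
$\<x^2-xy,xy-y^2\>$, as noted in~\cite{DMM}, but $\<x,y\>$ is not.

We next extend the formula of~\cite[Theorem~2.10]{EM} for minimal primary
components to all binomial ideals and all fields. Let $\Memb^\Delta(I)$ be
generated by the monomials of those $\Delta$-classes $C$ that are infinite
or satisfy $\rank(L_C)>\rank(L_0)$. For $\kk=\mathbb C$,
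compare~\cite[Theorem~3.2]{DMM}.

\begin{theorem}
\label{thm:minimal}
Let $P$ be a minimal prime of $I$. Then $\pp$ is a minimal prime of
$I(\rho_0)$. If $\qq_0$ is the corresponding primary component, the
$P$-primary component of $I$ is
\[
\big((I+(\qq_0)_+):x_\Delta^\infty\big)+\Memb^\Delta(I).
\]
\end{theorem}

\begin{proof}
Since $(S/I)_P\neq0$, Lemma~\ref{lemma:infinite} shows that the class of
$0$ is $\{0\}$. Hence $R/\mm_\Delta R=\kk[\ZZ^\Delta]/I(\rho_0)$, and $\pp$
is minimal over $I(\rho_0)$. It follows that $C\in\Omega_P$ if and only if
$I(\rho_C)\subseteq\pp$.

Let $W$ be the set of all finite classes in $\Omega_P$, and note that
$C\preceq W$ implies $C\in W$. For $C\in W$,
Proposition~\ref{propo:quotient}(1) applied to $Q(0,\{C\})$ shows that
$x^{u_C}\neq0$ in $(S/I)_P$. As $\mm_\Delta$ is nilpotent in this ring, $W$
is finite. So $Q(\qq_0,W)$ is $P$-primary by
Proposition~\ref{propo:quotient}(3).

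The ideal $\qq_0$ vanishes in $(S/I)_P$. So do the monomials of any class
$C\notin W$, because $C$ is infinite or $I(\rho_C)\not\subseteq\pp$. Thus
$Q(\qq_0,W)$ lies in the kernel of $S\to(S/I)_P$. That kernel is the
$P$-primary component of $I$ and is the smallest $P$-primary ideal
containing $I$, so the two are equal.

The lattices of the classes in $W$ have the same rank as $L_0$, so
$\Memb^\Delta(I)\subseteq M(W)$. A monomial of $\kk[\NN^\bDelta]$ in
$M(W)\minus\Memb^\Delta(I)$ either vanishes in $R$, or belongs to a class
$C$ with $\rank(L_C)=\rank(L_0)$ and $I(\rho_C)\not\subseteq\pp$. In the
second case the minimal primes of $I(\rho_C)$ are minimal primes of
$I(\rho_0)$ other than $\pp$, so $I(\rho_C)+\qq_0=\<1\>$ by
Lemma~\ref{lemma:lattice}. In both cases the monomial lies in
$((I+(\qq_0)_+):x_\Delta^\infty)$.
\end{proof}

\begin{remark}
In characteristic zero, Ojeda's canonical component~\cite{O} is the
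smallest among the binomial components of least index of nilpotency. For
$p>0$ there need not be a smallest one. Take
\[
I=\<y^p,\ y^{p-1}(s-1),\ y^{p-1}(t-1)\>,\qquad P=\<s-1,t-1,y\>.
\]
Here $\soc_P(I)$ is spanned by $y^{p-1}$, so no $P$-primary component
contains $P^{p-1}$. The component $\<s^p-1,t-1,y(s-1),y^p\>$ contains
$P^p$, and so does the one obtained by exchanging $s$ and $t$. A binomial
component inside both has its lattice in $p\ZZ^2$, and so does not contain
$(s-1)^{p-1}(t-1)\in P^p$. \endrk
\end{remark}

\section{Unmixed, mesoprimary and irreducible decompositions}
\label{sec:unmixed}

Grouping the witnesses in other ways gives three further decompositions. We
begin with the coarsest.

\begin{proof}[Proof of Theorem~\ref{thm:unmixed}]
Fix a type $t$, with index set $\Delta$. The finitely many partial
characters $\rho_C$ with $C\in W_t$ are commensurable. Their lattices and
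that of $\rho(W_t)$ therefore have a common rank $r$. If
$C\preceq C'\in W_t$, then $I(\rho_C)+I(\rho(W_t))$ is a lattice ideal
between $I(\rho(W_t))$ and $I(\rho_{C'})$, so it is unmixed of codimension
$r$. By Proposition~\ref{propo:quotient}, $U_t$ is $\Delta$-cellular and
unmixed. It is binomial by Theorem~\ref{thm:ES}(2).

If $P$ has type $t$, then $I(\rho(W_t))\subseteq\qq_P$ and
$M(W_t)\subseteq M(W_P)$. Thus $I\subseteq U_t\subseteq Q_P$, and
Theorem~\ref{thm:main} gives $I=\bigcap_tU_t$.

Now let $I=J_1\cap\dots\cap J_m$, where the $J_j$ are unmixed cellular
binomial ideals. Each $P\in\Ass(S/I)$ is associated to some $J_j$. This
ideal is then $\Delta$-cellular for $\Delta=\Delta(P)$, and $P$ is minimal
over it. By Theorem~\ref{thm:minimal} applied to $J_j$, the prime $\pp$ is
minimal over the lattice ideal $(J_j)_\Delta\cap\kk[\ZZ^\Delta]$. So $J_j$
determines the type of $P$, and $m$ is at least the number of types.
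\end{proof}

A $\Delta$-cellular binomial ideal $J$ is \emph{mesoprimary} if all of its
$\Delta$-classes have the same partial character $\tau$; see~\cite{KM}
and~\cite[Section~3]{MO}. Say that $J$ \emph{supports} a pair $(P,\qq)$ if
$\Delta=\Delta(P)$ and $\qq$ is the $\pp$-primary component of $I(\tau)$.
Put
\[
E(I)=\{(P,\qq_C)\mid P\in\Ass(S/I),\ C\in W_P\}.
\]
O'Neill~\cite{ON} identified the prime congruences that occur in every
mesoprimary decomposition of a monoid congruence. The next result is a
counterpart for ideals. It concerns arbitrary intersections of mesoprimary
ideals, without the extra condition on cogenerators imposed in~\cite{KM}.

\begin{theorem}
\label{thm:mesoprimary}
Whenever $I$ is written as a finite intersection of mesoprimary ideals,
each pair in $E(I)$ is supported by one of them. If $\kk$ is algebraically
closed, then
\[
I=\bigcap_{(P,\qq)\in E(I)}Q\big(\qq,\{C\in W_P\mid\qq_C=\qq\}\big),
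\]
and each term is mesoprimary, $P$-primary, and supports only its own pair.
\end{theorem}

\begin{proof}
Let $(P,\qq)\in E(I)$. By Corollary~\ref{coro:witnesses}(2), some nonzero
$c\in\ker T_P$ is supported on classes $C$ with $\qq_C=\qq$. By
Lemma~\ref{lemma:criterion}, $s(c)$ is nonzero in $(S/J)_P$ for one of the
mesoprimary ideals $J$. Then $P$ is associated to $J$, so $J$ is
$\Delta(P)$-cellular. Let $\tau$ be its partial character. Some
$\sigma_Cx^{u_C}$ with $\qq_C=\qq$ is nonzero in $(S/J)_P$. In particular
$x^{u_C}\notin J_\Delta$, so its annihilator modulo $J_\Delta$ is $I(\tau)$.
Hence $I(\tau)A\supseteq\qq A$ and $\sigma_C\notin I(\tau)A$.
By~\eqref{eqn:gorenstein}, $I(\tau)A=\qq A$, that is, $J$ supports
$(P,\qq)$.

If $\kk$ is algebraically closed, each $\qq$ is a primary lattice ideal.
The term indexed by $(P,\qq)$ is then binomial and $P$-primary. All of its
summands in~\eqref{eqn:quotient} equal $\kk[\ZZ^\Delta]/\qq$, so it is
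mesoprimary with lattice ideal $\qq$. The intersection is $I$ by
Corollary~\ref{coro:witnesses}(1), Proposition~\ref{propo:quotient}(4) and
Lemma~\ref{lemma:criterion}.
\end{proof}

For $C\in W_P$, let $\pi_C:R_A\to A/\qq_CA$ be the coefficient of $x^{u_C}$
in~\eqref{eqn:localSplitting}, and set
\[
\Irr(P,C)=\{f\in S\mid\pi_C(gf)=0\text{ for all }g\in S\}.
\]
This is a local version of the irreducible closure of~\cite{KMO}, where it
is also shown that irreducible components cannot always be chosen binomial.
What we add is the determination of the irredundant families.

\begin{theorem}
\label{thm:irreducible}
The ideal $\Irr(P,C)$ is irreducible and $P$-primary. Given subsets
$B_P\subseteq W_P$, the ideals $\Irr(P,C)$ with $P\in\Ass(S/I)$ and
$C\in B_P$ form an irredundant irreducible decomposition of $I$ if and only
if every projection $\ker T_P\to\kappa^{B_P}$ is bijective. Such subsets
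exist.
\end{theorem}

\begin{proof}
The ideal $\Irr(P,C)$ is the contraction of
$K=\{f\in R_A\mid\pi_C(R_Af)=0\}$. This is a proper ideal containing
$\qq_C$ and $M(\{C\})$. So $R_A/K$ is Artinian and local, it equals
$(S/\Irr(P,C))_P$, and $\Irr(P,C)$ is $P$-primary. If $f$ represents an
element of the socle of $R_A/K$, then $\pi_C(R_Af)=A\pi_C(f)$, because
$\mm_\Delta f\subseteq K$. Hence $\pi_C$ embeds this socle in that of
$A/\qq_CA$, which is simple. Therefore $\Irr(P,C)$ is irreducible.

The same formula shows that $s(c)\in K$ if and only if $c_C=0$. By
Lemma~\ref{lemma:criterion} and its proof, the given ideals have
intersection $I$ exactly when all the projections are injective. The
intersection is irredundant when each $B_P$ is minimal with this property,
that is, when the coordinates indexed by $B_P$ form a basis of the dual of
$\ker T_P$. Existence follows from Corollary~\ref{coro:witnesses}(1).
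\end{proof}

Two examples compare our decompositions with those of~\cite{EM}.

\begin{example}
The ideal $I=\<y(s^2-1),z(s^3-1),y^2,yz,z^2\>$
is~\cite[Example~5.4]{EM}. There it is decomposed into three unmixed
ideals, and receives two components at $P=\<s-1,y,z\>$. The $P$-witnesses
are the classes of $y$ and $z$, with lattices $2\ZZ$ and $3\ZZ$. Thus
$Q_P=I+\<s^q-1\>$, where $q=p$ if $p\in\{2,3\}$ and $q=1$ otherwise.
Theorem~\ref{thm:unmixed} gives $I=\<y,z\>\cap(I+\<s^6-1\>)$ over every
field. \endrk
\end{example}

\begin{example}
\label{ex:merge}
Let $\kk$ be algebraically closed with $p>0$, let $P=\<s-1,t-1,y,z\>$, and
let
\[
I=\<y(s^p-1),\ y(t-1),\ z(s-1),\ z(t^p-1),\ y^2,\ yz,\ z^2\>.
\]
The decomposition in~\cite[Theorem~2.11]{EM} contains the two $P$-primary
ideals $I+\<s^p-1,t-1\>$ and $I+\<s-1,t^p-1\>$. By
Theorem~\ref{thm:optimal}(1), neither is a $P$-primary component of $I$ on
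its own. Their intersection meets $\kk[s,t]$ in
$\<(s-1)^p,(s-1)(t-1),(t-1)^p\>$, which has colength $2p-1$. A lattice
ideal primary to $\<s-1,t-1\>$ has colength a power of $p$, so the
intersection is not binomial.

Theorem~\ref{thm:main} gives
$\Lambda_P=(p\ZZ\oplus\ZZ)\cap(\ZZ\oplus p\ZZ)=p\ZZ^2$ and the minimal
binomial decomposition
\[
I=\<y,z\>\cap\big(I+\<s^p-1,t^p-1\>\big).
\]
The optimal lattice $\Lambda_P$ is not the lattice of any class of $I$.
\endrk
\end{example}

\section{Computational implications}
\label{sec:computation}

If $I$ is not cellular, $T_P$ may have infinitely many columns. We show
that one Gr\"obner basis for each $\Delta$ confines both the primes and the
columns that have to be examined.

Fix $\Delta$ and a term order $<$ on $\kk[\NN^\bDelta]$ that refines total
degree. Extend it to a term order on $S$ that compares the $\bDelta$-parts
of monomials first, and let $\mathcal G$ be a Gr\"obner basis of $I$.
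Regard each $g\in\mathcal G$ as a polynomial over $\kk[\NN^\Delta]$, with
leading monomial $x^{v_g}$ and leading coefficient $\ell_g$. For
$i\in\bDelta$, let $d_i$ be the largest $i$th coordinate of any $v_g$, or
$0$ if $\mathcal G$ is empty. For $u\in\NN^\bDelta$, put
\[
\fc_u=\<\ell_g\mid x^{v_g}\text{ divides }x^u\>\subseteq\kk[\ZZ^\Delta].
\]

\begin{theorem}
\label{thm:bound}
Let $P\in\Ass(S/I)$ with $\Delta(P)=\Delta$. Then $\pp$ is a minimal prime
of $\fc_u$ for some $u$ with $u_i<d_i$ for all $i\in\bDelta$. Every class
in the support of a vector in $\ker T_P$ has a member of degree at most
$D=\sum_{i\in\bDelta}(d_i-1)$.
\end{theorem}

\begin{proof}
The ideal $\fc_u$ consists of the $h\in\kk[\ZZ^\Delta]$ such that $hx^u$
equals, in $R$, a $\kk[\ZZ^\Delta]$-linear combination of monomials
$x^v<x^u$. One inclusion is clear. For the other, clear denominators in
such a relation, divide by $\mathcal G$, and compare coefficients of $x^u$;
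this is the usual argument for block orders, as in~\cite{GTZ}.

Take $x^{u_C}$ to be the least monomial of each class $C$.
By~\eqref{eqn:splitting}, $\fc_u=I(\rho_C)$ if $u=u_C$, and $\fc_u=\<1\>$
if $u$ is not of this form.

Let $0\neq c\in\ker T_P$. Among the classes in its support, let $C$ have
the largest $x^{u_C}$, and put $u=u_C$. Suppose that $u_i\geq d_i$ for some
$i\in\bDelta$. Then $\fc_{u+e_i}=\fc_u=I(\rho_C)$. Hence $u+e_i=u_{C'}$ for
a class $C'$ with $\rho_{C'}=\rho_C$, and the entry of $T_P$ in row
$(i,C')$ and column $C$ is $1$. Any other class $C''$ in the support
satisfies $x_ix^{u_{C''}}<x^{u_{C'}}$, so its entry in this row is zero.
Thus $(T_Pc)_{(i,C')}=c_C\neq0$, a contradiction.

We conclude that $u_i<d_i$ for all $i\in\bDelta$. Both assertions follow,
since $C\in\Omega_P$ and the order refines degree.
\end{proof}

The bound $D$ is attained by $I=\<x_i^{d_i}\mid i\in\bDelta\>$.

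The decompositions in this article can now be computed as follows. For each
$\Delta$, the minimal primes of the finitely many lattice ideals $\fc_u$ in
Theorem~\ref{thm:bound} are the candidates for $\pp$. For each candidate,
form the columns of $T_P$ whose classes have a member of degree at most
$D$. Their entries are read from normal forms of monomials modulo
$I_\Delta$, and the kernel of this finite matrix is $\ker T_P$. To decide
whether a class in its support is finite, explore that class in the graph
$\Gamma$ of Lemma~\ref{lemma:splitting}. By Lemma~\ref{lemma:infinite} and
Dickson's lemma, after finitely many steps either the class is exhausted,
or two comparable vertices appear and the class is infinite. This yields
$W_P$, and each component then costs one saturation. The only ideals that
have to be decomposed along the way are lattice ideals. We make no claim
about running time.

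The last example shows that, outside the cellular case, the linear algebra
in this procedure can be as general as that of an arbitrary matrix of zeros
and ones.

\begin{example}
Let $B=(b_{ia})$ be such a matrix, with no zero row. Take a variable $z_i$
for each row and a variable $y_a$ for each column. Let $I$ be generated by
all products $y_ay_{a'}$, together with
\[
z_iz_j\ \ (i\neq j),\qquad z_iy_a\ \ (b_{ia}=0),\qquad
z_i(y_a-y_{a'})\ \ (b_{ia}=b_{ia'}=1).
\]
Let $P$ be generated by all the variables, so that $\Delta=\varnothing$ and
all lattices are zero. In terms of monomials, the classes are $\{1\}$,
$\{y_a\}$, $\{z_i^k\}$ and $\{z_i^ky_a\mid b_{ia}=1\}$, for $k\geq1$. The
columns of the classes $\{y_a\}$ form the matrix $B$, padded with zero
rows. Every other column contains the only nonzero entry of some row, one
given by multiplication by a variable $z_i$. Hence $\ker T_P\cong\ker B$
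over $\kk$.

If $B$ is square of size $N+1\geq2$, with zeros exactly on the diagonal,
then $\det B=\pm N$. So $P$ is associated to $I$ if and only if $p\mid N$,
although the classes and their lattices do not depend on the field. \endrk
\end{example}

\end{document}
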